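\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{nota}[prop]{Notation}
\theoremstyle{remark}
\newtheorem{ex}[prop]{Example}
\newtheorem{remark}[prop]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Out}{out}
\DeclareMathOperator{\In}{in}
\newcommand{\jw}[1]{f^{(#1)}}
\newcommand{\cF}{\mathcal F}
\newcommand{\bbZ}{\mathbb Z}

\begin{document}

\title{Principal graph stability at arbitrary depths}
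\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if the principal graph of a subfactor planar algebra of modulus $\delta>2$ is stable at any two depths of opposite parity past its first branch point, then it is finite, unless there is an intermediate subfactor of index $2$. This exception really occurs, at index $6$. For adjacent depths, we show that the stability theorems of Popa and Bigelow--Penneys only require stability along one branch. We also show that past the first branch point, an infinite geodesic never meets four bivalent vertices in a row, and that four is optimal. The proofs rest on a comparison lemma for traces, which gives an analogue of Myers' diameter theorem for principal graphs.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The classification of small index subfactors has to deal with infinite families of potential principal graphs, which share an initial segment and then continue in unknown ways. The most useful obstructions inspect a few depths and control everything beyond them. Principal graph stability is an obstruction of this kind.

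Throughout, $P_\bullet$ is a subfactor planar algebra of modulus $\delta>2$ other than Temperley-Lieb, and $(\Gamma_+,\Gamma_-)$ are its principal graphs. We write $m\geq 0$ for its supertransitivity, so both graphs first branch at depth $m$. Call a vertex $v$ at depth $k$ \emph{stable} if either it has no edge to depth $k+1$, or it has exactly one, and the other endpoint $v^+$ of this edge has no further edge to depth $k$. A graph is \emph{stable at depth $k$} if all its vertices at depth $k$ are stable.

\begin{thm}[{\cite[Theorem 4.5]{Pop95a}, \cite[Theorem 1.3]{BP}}]\label{thm:Known}
Let $k>m$.
\begin{enumerate}
\item[(1)] \textup{(Popa)} If $\Gamma_+$ and $\Gamma_-$ are stable at depth $k$, then both are finite and stable at all depths $\geq k$.
\item[(2)] \textup{(Bigelow--Penneys)} If $\Gamma_+$ is stable at depths $k$ and $k+1$, then both graphs are finite and stable at all depths $\geq k+1$.
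\end{enumerate}
\end{thm}

This is the stability constraint used in the classifications \cite{IMPPS,LMP,AMP}, and we know of no later strengthening. Its proof studies the planar subalgebra generated by the $k$-boxes, using what is now called the jellyfish algorithm \cite{BMPS}. That algorithm must move every generator across every string, so it needs stability at all vertices of two neighboring levels. In this paper, we remove both requirements.

First, the two depths can be arbitrarily far apart. We call $P_\bullet$ \emph{exceptional} if $m=1$ and, for one of its two shadings, the Jones-Wenzl projection $\jw{2}$ is a sum of two minimal projections, one of which has trace $1$. By \cite{PP}, an exceptional subfactor has an intermediate subfactor such that one of the two inclusions has index $2$. No $2$-supertransitive subfactor is exceptional.

\begin{thm}\label{thm:Arbitrary}
Suppose $\Gamma_+$ is stable at depths $k$ and $\ell$, where $m<k<\ell$ and $\ell-k$ is odd.
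\begin{enumerate}
\item[(1)] If $P_\bullet$ is not exceptional, then $\Gamma_+$ and $\Gamma_-$ are finite, with diameter at most $2\ell$.
\item[(2)] If $\Gamma_+$ is also stable at a depth $\ell'>\ell$ with $\ell'-\ell$ odd, then $\Gamma_+$ and $\Gamma_-$ are finite, with diameter at most $2\ell'$, whether or not $P_\bullet$ is exceptional.
\end{enumerate}
\end{thm}

Neither the exception nor the parity condition can be dropped. The action of $PGL_2(\bbZ)$ on its tree gives an infinite principal graph at index $6$ which is stable at depths $2$ and $5$ (Example \ref{ex:PGL}). A free product gives an infinite, non-exceptional principal graph which is stable at every even depth (Example \ref{ex:Free}). See Theorem \ref{thm:Levels} for a more general statement, including a case in which one stable depth suffices.

Second, it is enough to look at a single branch. The \emph{outflow} of a vertex $v$ at depth $k$ is the total trace of its neighbors at depth $k+1$, counted with multiplicity, divided by the trace of $v$.

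\begin{thm}\label{thm:OneBranch}
Let $v$ be a vertex of $\Gamma_+$ at depth $k>m$.
\begin{enumerate}
\item[(1)] Suppose $v$ has the largest outflow at depth $k$ among the vertices of both graphs. If $v$ is stable, then both graphs are stable at all depths $\geq k$, and both have depth at most $k+m$.
\item[(2)] Suppose $v$ has the largest outflow at depth $k$ in $\Gamma_+$. If $v$ is stable, and so is $v^+$ when it exists, then $\Gamma_+$ is stable at all depths $\geq k$ and has depth at most $k+m$, and $\Gamma_-$ is finite and stable at all depths $\geq k+1$.
\end{enumerate}
\end{thm}

Thus the conclusions of Theorem \ref{thm:Known} follow from the stability of one vertex, or of two vertices, respectively. A branch chosen without regard to outflow is also constrained.

\begin{thm}\label{thm:AnyBranch}
Let $\star=v_0,v_1,\dots,v_L$ be a geodesic in $\Gamma_\pm$. If $v_k,v_{k+1},v_{k+2},v_{k+3}$ are bivalent for some $m<k\leq L-4$, then $L\leq k+m$. In particular, past depth $m$, an infinite geodesic from $\star$ never meets four bivalent vertices in a row.
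\end{thm}

Three in a row do occur, for the Fuss-Catalan planar algebra $A_3*A_4$. Theorem \ref{thm:AnyBranch} sharpens Popa's theorem that $\Gamma_\pm$ has no $A_\infty$ tail \cite{Pop95b} (see also \cite[Theorem 6.5]{Pet}). A related recent result of Nicoar\u{a} and Popa \cite[Theorem 6.3]{NP} concerns commuting squares whose inclusion graph has arbitrarily long unbranched segments.

We use neither the jellyfish algorithm nor Popa's tail theorem. Our main tool is Lemma \ref{lem:Comparison}, which says that outflow measured from any vertex is bounded by outflow measured from the basepoint. It plays the role of the mean curvature comparison for spheres in Riemannian geometry. Applying it from both ends of a geodesic, as in the splitting theorem of Cheeger and Gromoll \cite{CG}, we get an analogue of Myers' theorem \cite{Mye}.

\begin{thm}\label{thm:Myers}
If every vertex at depth $k$ in one of $\Gamma_+,\Gamma_-$ has outflow less than $\delta/2$, then both graphs are finite, with diameter at most $2k$.
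\end{thm}

The constant $\delta/2$ is optimal. To reach the optimal constant in Theorem \ref{thm:AnyBranch}, we also adapt the Donoho--Stark uncertainty principle \cite{DS}, which was brought to planar algebras by Jiang, Liu, and Wu \cite{JLW}.

We leave three questions open. We do not know whether one stable depth past the first branch point forces finite depth when there is no intermediate subfactor. In Theorem \ref{thm:Arbitrary} we prove that the graphs are finite, but not that they remain stable past depth $\ell$. In Theorem \ref{thm:AnyBranch} we prove that the branch ends soon, but for $m\geq4$ we do not prove that it is an $A_{\mathit{finite}}$ tail.

\subsection{Outline}

In Section \ref{sec:Background}, we fix notation. Subsection \ref{sec:Graphs} lists the standard facts we need about principal graphs, and Subsection \ref{sec:Outflow} defines outflow relative to an arbitrary vertex.

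Section \ref{sec:Main} contains the proofs. In Subsection \ref{sec:Comparison}, we prove the comparison lemma and Theorem \ref{thm:Myers}. In Subsection \ref{sec:Branch}, we bound the outflow at the first branch point. Subsections \ref{sec:ProofArbitrary}, \ref{sec:ProofOne}, and \ref{sec:ProofAny} prove Theorems \ref{thm:Arbitrary}, \ref{thm:OneBranch}, and \ref{thm:AnyBranch}.

In Section \ref{sec:Applications}, we give the examples which show that our hypotheses are needed, followed by applications to spokes, jellyfish generators, and self-dual branches.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background}\label{sec:Background}

See \cite{Jon99} for subfactor planar algebras, and \cite[Section 2.1]{BP} for the rigid, unitary, spherical $2$-category whose $1$-morphisms are the projections of $P_\bullet$.

\begin{nota}
We write $vw$ for $v\otimes w$, and $v\leq w$ if $v$ is isomorphic to a direct summand of $w$. The symbol $X$ stands for a single strand, shaded as the context requires, and $X^k$ for $k$ parallel strands. The trace $\Tr$ closes up all strands without normalization, and $d(v)=\Tr(1_v)$. We write $\delta=q+q^{-1}$ with $q>1$, and $[k]=(q^k-q^{-k})/(q-q^{-1})$. Edges and valences are always counted with multiplicity.
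\end{nota}

\subsection{Principal graphs and traces}\label{sec:Graphs}

The vertices of $\Gamma_\pm$ are the isomorphism classes of simple $1$-morphisms whose leftmost region has shading $\pm$. We write $\sh(v)\in\{+,-\}$ for the shading of the \emph{rightmost} region of $v$, so adjacent vertices have opposite values of $\sh$. The number of edges between $v$ and $u$ is $N(v,u)=\dim\Hom(u,vX)=N(u,v)$. Hence $v\leq yX^k$ if and only if there is a walk of length $k$ from $y$ to $v$. The depth of $v$ is $|v|=\dist(\star,v)$.

Every vertex has $d(v)\geq1$, and
\begin{equation}\label{eq:Trace}
\delta\, d(v)=\sum_u N(v,u)\,d(u).
\end{equation}
It follows that the graphs are locally finite, and that
\begin{equation}\label{eq:Edge}
d(u)/d(v)\geq 1/\delta\quad\text{whenever $u$ and $v$ are adjacent.}
\end{equation}

Closing the last strand on the right gives the partial trace $E\colon\End(wX)\to\End(w)$. It is positive, it preserves $\Tr$, and it commutes with composition by $2$-morphisms that do not involve the last strand. Moreover, $E(1_y\otimes x)=1_y\otimes E(x)$. If $w$ is simple, then $E(x)=\Tr(x)/d(w)\cdot 1_w$.

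The Jones-Wenzl projections satisfy $d(\jw{j})=[j+1]$ and $\jw{j}X\cong X\jw{j}\cong\jw{j-1}\oplus\jw{j+1}$. The supertransitivity $m$ is the largest integer with $P_{m,\pm}=TL_{m,\pm}$. Up to depth $m$, each of $\Gamma_\pm$ is the path $\jw{0},\dots,\jw{m}$. The projection $\jw{m+1}$ is not simple for either shading, and its simple summands are exactly the vertices $p$ at depth $m+1$. We write $N_p=N(\jw{m},p)$ for the multiplicity of $p$ in $\jw{m+1}$.

\subsection{Outflow and stability}\label{sec:Outflow}

\begin{defn}
Let $y$ and $v$ be vertices of the same graph. An edge from $v$ to $u$ is \emph{forward from $y$} if $\dist(y,u)=\dist(y,v)+1$. Otherwise $\dist(y,u)=\dist(y,v)-1$, and the edge is \emph{backward from $y$}. Define
\[
\Out_y(v)=\sum_{u\text{ forward}}N(v,u)\frac{d(u)}{d(v)}
\qquad\text{and}\qquad
\In_y(v)=\sum_{u\text{ backward}}N(v,u)\frac{d(u)}{d(v)}.
\]
By \eqref{eq:Trace}, $\Out_y(v)+\In_y(v)=\delta$. When $y=\star$, we omit it, and $\Out(v)$ is the outflow from the introduction.
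\end{defn}

For $r>0$, put $\phi(r)=\delta-1/r$. If $v$ has exactly one backward edge from $y$, and it leads to $u$, then
\begin{equation}\label{eq:OneBack}
\Out_y(v)=\phi\big(d(v)/d(u)\big).
\end{equation}
In particular,
\begin{equation}\label{eq:Stable}
\Out(v^+)=\phi(\Out(v))\quad\text{if $v$ is stable and }\Out(v)>0.
\end{equation}
The function $\phi$ is strictly increasing, with fixed points $q^{-1}$ and $q$. If $q^{-1}<r<q$, then $r<\phi(r)<q$. We will often use the orbit
\begin{equation}\label{eq:Orbit}
\frac2\delta\ \overset{\phi}{\longmapsto}\ \frac\delta2\ \overset{\phi}{\longmapsto}\ \delta-\frac2\delta,
\end{equation}
which lies in the interval $(q^{-1},q)$ because $q^{-1}<2/\delta<1$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Principal graph stability via comparison}\label{sec:Main}

\subsection{The comparison lemma}\label{sec:Comparison}

\begin{lem}\label{lem:Comparison}
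Let $y$ and $v$ be vertices of the same graph with $\dist(y,v)=k$. Then $v\leq yw$ for some vertex $w$ at depth $k$ in $\Gamma_+$ or $\Gamma_-$. For every such $w$, we have $\sh(w)=\sh(v)$ and
\[
\Out_y(v)\leq\Out(w).
\]
\end{lem}

\begin{proof}
Since $v\leq yX^k$, we have $v\leq yw$ for some simple $w\leq X^k$. Then $|w|\leq k$. Also $v\leq yX^{|w|}$, so $|w|\geq k$. Clearly $v$ and $w$ have the same rightmost shading.

Now let $w$ be any vertex at depth $k$ with $v\leq yw$, and choose an isometry $\iota\colon v\to yw$. Let $a\in\End(vX)$ be the projection onto the summands at distance $k+1$ from $y$. Let $b\in\End(wX)$ be the projection onto the summands at depth $k+1$. Then
\[
E(a)=\Out_y(v)\,1_v\qquad\text{and}\qquad E(b)=\Out(w)\,1_w.
\]

Every simple summand of $1-b$ is a summand of $X^{k-1}$. So every simple summand of $1_y\otimes(1-b)$ lies within distance $k-1$ of $y$. On the other hand, every simple summand of the projection $(\iota\otimes1_X)a(\iota^*\otimes1_X)$ lies at distance $k+1$ from $y$. These two projections in $\End(ywX)$ have no isomorphic summands, so they are orthogonal. That is,
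\[
(\iota\otimes1_X)\,a\,(\iota^*\otimes1_X)\leq 1_y\otimes b.
\]
Applying $E$ gives $\Out_y(v)\,\iota\iota^*\leq\Out(w)\,1_{yw}$, and $\iota\iota^*$ is a nonzero projection.
\end{proof}

\begin{defn}
For $k\geq0$ and $\epsilon\in\{+,-\}$, the \emph{level} $(k,\epsilon)$ is the set of vertices $w$ of either graph with $|w|=k$ and $\sh(w)=\epsilon$. It is the depth $k$ part of $\Gamma_\epsilon$ if $k$ is even, and of $\Gamma_{-\epsilon}$ if $k$ is odd. Let $t_k^\epsilon$ be the largest outflow on this level, with $t_k^\epsilon=0$ if the level is empty. A vertex of the level with outflow $t_k^\epsilon$ is called \emph{leading}.
\end{defn}

\begin{cor}\label{cor:Monotone}
If $\dist(y,v)\geq k$, then $\Out_y(v)\leq t_k^{\sh(v)}$. In particular,
\[
t_0^\epsilon\geq t_1^\epsilon\geq t_2^\epsilon\geq\cdots\qquad\text{for each }\epsilon.
\]
\end{cor}

\begin{proof}
Choose $y'$ on a geodesic from $y$ to $v$ with $\dist(y',v)=k$. By the triangle inequality, an edge at $v$ which is forward from $y$ is also forward from $y'$. Hence $\Out_y(v)\leq\Out_{y'}(v)$, and Lemma \ref{lem:Comparison} bounds this by $t_k^{\sh(v)}$. For the last statement, take $y=\star$ and $v$ in the level $(k+1,\epsilon)$.
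\end{proof}

Note that each of these two sequences alternates between $\Gamma_+$ and $\Gamma_-$.

\begin{proof}[Proof of Theorem \ref{thm:Myers}]
The hypothesis says that $t_k^\epsilon<\delta/2$ for some $\epsilon$. Suppose one of the graphs contains a geodesic of length $2k+1$, with endpoints $y$ and $y'$. One of its two middle vertices, call it $v$, has $\sh(v)=\epsilon$, and $v$ is at distance at least $k$ from both endpoints. By Corollary \ref{cor:Monotone},
\[
\In_y(v)+\In_{y'}(v)\geq 2(\delta-t_k^\epsilon)>\delta.
\]
By \eqref{eq:Trace}, some edge at $v$ must be backward from both $y$ and $y'$. Its other endpoint lies on a walk of length $2k-1$ from $y$ to $y'$, which is a contradiction. So both graphs have diameter at most $2k$, and being locally finite, they are finite.
\end{proof}

\subsection{The first branch point}\label{sec:Branch}

So far we have not used that $P_\bullet\neq TL_\bullet$. This enters through the following estimate.

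\begin{lem}\label{lem:Gap}
Every vertex $p$ at depth $m+1$ satisfies
\[
\frac{d(p)}{[m+1]}\leq\delta-\frac2\delta,
\]
and equality is only possible if $P_\bullet$ is exceptional.
\end{lem}

\begin{proof}
Since $\jw{m+1}$ is not simple, the complement of $p$ in $\jw{m+1}$ is nonzero. If $m=0$, this gives $d(p)\leq\delta-1<\delta-2/\delta$. Suppose $m\geq1$. By \eqref{eq:Edge}, the complement has trace at least $[m+1]/\delta$, so
\[
\frac{d(p)}{[m+1]}\leq\frac{[m+2]}{[m+1]}-\frac1\delta=\delta-\frac{[m]}{[m+1]}-\frac1\delta.
\]
The ratio $[m]/[m+1]$ is strictly increasing in $m$, and it equals $1/\delta$ when $m=1$. This proves the inequality. If equality holds, then $m=1$ and $d(p)=\delta^2-2$. The complement of $p$ in $\jw2$ then has trace $1$, and so it is simple.
\end{proof}

The backward edges of a vertex $p$ at depth $m+1$ all lead to $\jw m$, so
\begin{equation}\label{eq:FirstLevel}
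\Out(p)=\phi\left(\frac{d(p)}{N_p[m+1]}\right).
\end{equation}
Together with Lemma \ref{lem:Gap} and Corollary \ref{cor:Monotone}, this shows that
\begin{equation}\label{eq:BelowQ}
t_k^\epsilon\leq\phi(\delta-2/\delta)<q\qquad\text{for all }k>m.
\end{equation}

\begin{prop}\label{prop:Ratio}
Suppose $\dist(y,v)>m$, and $v$ has exactly one backward edge from $y$, which leads to $u$. Then there is a vertex $p$ in the level $(m+1,\sh(v))$ such that
\[
\frac{d(v)}{d(u)}\leq\frac{d(p)}{N_p[m+1]}\leq\frac{d(p)}{[m+1]}\leq\delta-\frac2\delta.
\]
\end{prop}

\begin{proof}
Let $p$ be a leading vertex of that level. By \eqref{eq:OneBack} and Corollary \ref{cor:Monotone}, $\phi(d(v)/d(u))\leq\Out(p)$. Now use \eqref{eq:FirstLevel}, the monotonicity of $\phi$, and Lemma \ref{lem:Gap}.
\end{proof}

\subsection{The proof of Theorem \ref{thm:Arbitrary}}\label{sec:ProofArbitrary}

We prove a stronger statement, in which the levels may belong to either graph, and only one vertex on each level has to be stable.

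\begin{defn}
A level is \emph{weakly stable} if it is empty or has a stable leading vertex.
\end{defn}

\begin{lem}\label{lem:Step}
Suppose $k>m$, the level $(k,\epsilon)$ is weakly stable, and $t_k^\epsilon>0$. Then
\begin{enumerate}
\item[(1)] $t_{k+1}^{-\epsilon}\geq\phi(t_k^\epsilon)$, and
\item[(2)] $t_k^\epsilon\leq d(p)/(N_p[m+1])$ for some $p$ in the level $(m+1,-\epsilon)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be a stable leading vertex. Then $v^+$ lies in the level $(k+1,-\epsilon)$, and $d(v^+)/d(v)=t_k^\epsilon$. So (1) follows from \eqref{eq:Stable}, and (2) is Proposition \ref{prop:Ratio} for the vertex $v^+$ and $y=\star$.
\end{proof}

\begin{thm}\label{thm:Levels}
Let $m<k\leq\ell\leq\ell'$, and suppose the level $(k,\epsilon)$ is weakly stable.
\begin{enumerate}
\item[(1)] If every $p$ in the level $(m+1,-\epsilon)$ has $d(p)<\frac12N_p([m]+[m+2])$, then $\Gamma_+$ and $\Gamma_-$ have diameter at most $2k$.
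\item[(2)] If $(\ell,-\epsilon)$ is weakly stable, then $t_\ell^{-\epsilon}\leq\delta/2$. If moreover $P_\bullet$ is not exceptional, then $\Gamma_+$ and $\Gamma_-$ have diameter at most $2\ell$.
\item[(3)] If $(\ell,-\epsilon)$ and $(\ell',\epsilon)$ are weakly stable, then $\Gamma_+$ and $\Gamma_-$ have diameter at most $2\ell'$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Since $[m]+[m+2]=\delta[m+1]$, Lemma \ref{lem:Step}(2) gives $t_k^\epsilon<\delta/2$. Apply Theorem \ref{thm:Myers}.

(2) Suppose $t_\ell^{-\epsilon}\geq\delta/2$. By \eqref{eq:Orbit}, Lemma \ref{lem:Step}(1), and Corollary \ref{cor:Monotone},
\[
\delta-\frac2\delta=\phi\left(\frac\delta2\right)\leq\phi(t_\ell^{-\epsilon})\leq t_{\ell+1}^\epsilon\leq t_k^\epsilon.
\]
By Lemmas \ref{lem:Step}(2) and \ref{lem:Gap}, there is a vertex $p$ at depth $m+1$ with
\[
t_k^\epsilon\leq\frac{d(p)}{[m+1]}\leq\delta-\frac2\delta.
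\]
So all of these inequalities are equalities. Hence $t_\ell^{-\epsilon}=\delta/2$, and $P_\bullet$ is exceptional by Lemma \ref{lem:Gap}. If $P_\bullet$ is not exceptional, we conclude that $t_\ell^{-\epsilon}<\delta/2$, and Theorem \ref{thm:Myers} applies.

(3) If $t_{\ell'}^\epsilon\geq\delta/2$, then $t_\ell^{-\epsilon}\geq t_{\ell'+1}^{-\epsilon}\geq\phi(\delta/2)>\delta/2$, contradicting (2). So $t_{\ell'}^\epsilon<\delta/2$, and Theorem \ref{thm:Myers} applies once more.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Arbitrary}]
A stable depth of $\Gamma_+$ is a weakly stable level, and depths of opposite parity give levels of opposite sign. So the theorem follows from parts (2) and (3) of Theorem \ref{thm:Levels}.
\end{proof}

\begin{remark}
Suppose $m\geq1$, and for both shadings, no simple summand of $\jw{m+1}$ carries more than half of its trace. Then by Theorem \ref{thm:Levels}(1), a single stable depth $k>m$ in either graph already implies finite depth.
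\end{remark}

\subsection{The proof of Theorem \ref{thm:OneBranch}}\label{sec:ProofOne}

We say $v$ \emph{begins a tail of length $j\geq0$} if there are stable vertices $v=u_0,u_1,\dots,u_j$ with $u_{i+1}=u_i^+$ and $\Out(u_j)=0$. Apart from the bound on the length, the next lemma is a familiar use of \eqref{eq:Trace}. Compare the graph norm argument in \cite{Pop95a} and \cite[Section 3.4]{BP}.

\begin{lem}\label{lem:Tail}
If $\Out(v)\leq q^{-1}$, then $v$ begins a tail of length at most $m$.
\end{lem}

\begin{proof}
By \eqref{eq:Edge}, each edge at a vertex contributes at least $1/\delta$ to the sum $\In+\Out=\delta$. Since $q^{-1}<2/\delta$, the vertex $u_0=v$ has at most one forward edge. If it has none, we are done. Otherwise it leads to a vertex $u_1$ with $d(u_1)\leq q^{-1}d(u_0)$.

Suppose we have reached $u_i$ along an edge from $u_{i-1}$, and $d(u_i)\leq q^{-1}d(u_{i-1})$. This edge contributes at least $q$ at $u_i$, so the remaining edges at $u_i$ contribute at most $q^{-1}$ in total. Hence either $u_i$ is univalent, or it has exactly one more edge, which leads to a vertex $u_{i+1}$ with $d(u_{i+1})\leq q^{-1}d(u_i)$. The traces decrease geometrically and are at least $1$, so the $u_i$ are distinct, and we stop at a univalent vertex $u_j$.

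The only edge leaving the set $\{u_1,\dots,u_j\}$ is the one from $u_1$ to $v$. This set does not contain $\star$, since otherwise we would have $|u_1|=|v|-1$. Thus $|u_i|=|v|+i$, and $v$ begins a tail of length $j$.

Finally, $\dist(u_j,v)=j$, and the edge to $u_1$ is the only edge at $v$ which is backward from $u_j$. If $j>m$, then Proposition \ref{prop:Ratio} gives $q\leq d(v)/d(u_1)\leq\delta-2/\delta<q$, which is absurd.
\end{proof}

\begin{cor}\label{cor:Tails}
Suppose $t_k^\epsilon\leq q^{-1}$. Then the graph to which the level $(k,\epsilon)$ belongs is stable at all depths $\geq k$ and has depth at most $k+m$. The other graph is stable at all depths $\geq k+1$ and has depth at most $k+m+1$.
\end{cor}

\begin{proof}
By Lemma \ref{lem:Tail}, every vertex at depth $k$ in the first graph begins a tail of length at most $m$, and every deeper vertex lies on one of these tails. The level $(k+1,\epsilon)$ belongs to the other graph, and $t_{k+1}^\epsilon\leq t_k^\epsilon$, so the same argument applies there.
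\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:OneBranch}]
Let $\epsilon=\sh(v)$ and $r=\Out(v)$. In case (1), $r=\max(t_k^+,t_k^-)$, and in case (2), $r=t_k^\epsilon$. By Corollary \ref{cor:Tails}, it suffices in each case to show that $r\leq q^{-1}$.

Suppose not. By \eqref{eq:BelowQ}, $q^{-1}<r<q$, so $r<\phi(r)<\phi(\phi(r))$. In case (1), \eqref{eq:Stable} and Corollary \ref{cor:Monotone} give
\[
\phi(r)=\Out(v^+)\leq t_{k+1}^{-\epsilon}\leq t_k^{-\epsilon}\leq r.
\]
In case (2), $\Out(v^+)=\phi(r)>0$, so $v^{++}$ exists, and
\[
\phi(\phi(r))=\Out(v^{++})\leq t_{k+2}^\epsilon\leq t_k^\epsilon=r.
\]
Either way, we have a contradiction.
\end{proof}

Theorem \ref{thm:Known} is a special case of Theorem \ref{thm:OneBranch}, after exchanging the shadings if necessary. (If there is no vertex at depth $k$, use Corollary \ref{cor:Tails} directly.)

\subsection{The proof of Theorem \ref{thm:AnyBranch}}\label{sec:ProofAny}

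We need to know that $\jw{m+1}$ cannot have a very large summand for both shadings at once. The argument follows the proof of the Donoho--Stark inequality \cite{DS,JLW}. The norm estimate \eqref{eq:HY} below is a form of the biunitarity behind Ocneanu's triple point obstruction \cite{Haa}.

\begin{lem}\label{lem:Uncertainty}
Suppose $m\geq2$, and let $p_\pm$ be a vertex at depth $m+1$ in $\Gamma_\pm$. Then
\[
\left(\delta-\frac{d(p_+)}{[m+1]}\right)\left(\delta-\frac{d(p_-)}{[m+1]}\right)>1.
\]
\end{lem}

\begin{proof}
Put $D=[m+1]$ and $Y_\pm=\delta D-d(p_\pm)$. We must show $Y_+Y_->D^2$. By Lemma \ref{lem:Gap}, $Y_\pm\geq2D/\delta$. If $N_{p_+}\geq2$, then $d(p_+)\leq[m+2]/2<\delta D/2$, so $Y_+>\delta D/2$ and we are done. The same holds for $p_-$, so we may assume $N_{p_+}=N_{p_-}=1$.

Let $F_\pm$ be $\jw m$ with leftmost shading $\pm$, and let
\[
H_+=\Hom(F_+X,XF_-)\qquad\text{and}\qquad H_-=\Hom(XF_+,F_-X).
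\]
Here $\Hom(v,w)$ denotes the $2$-morphisms from $v$ to $w$. In each of these spaces, the source and target are isomorphic to $\jw{m-1}\oplus\jw{m+1}$, so $\dim H_\pm\geq3$. The one click rotation
\[
\cF(T)=(\cap\otimes1_{F_-X})(1_X\otimes T\otimes1_X)(1_{XF_+}\otimes\cup)
\]
is a linear isomorphism $H_+\to H_-$. By sphericality, it preserves $\|T\|_2=\Tr(T^*T)^{1/2}$. We write $\|T\|$ for the operator norm.

Let $a$ be simple, and let $\xi\colon a\to F_+X$ and $\eta\colon a\to XF_-$ be isometries. Then
\[
\cF(\eta\xi^*)=(\tilde\eta\otimes1_X)(1_X\otimes\tilde\xi),
\]
where $\tilde\xi=(\xi^*\otimes1_X)(1_{F_+}\otimes\cup)\colon F_+\to aX$ and $\tilde\eta=(\cap\otimes1_{F_-})(1_X\otimes\eta)\colon Xa\to F_-$. Both $\tilde\xi^*\tilde\xi$ and $\tilde\eta\tilde\eta^*$ have trace $d(a)$, and both are scalars since $F_\pm$ is simple. Hence $\|\tilde\xi\|^2=\|\tilde\eta\|^2=d(a)/D$, and
\begin{equation}\label{eq:HY}
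\|\cF(\eta\xi^*)\|\leq d(a)/D.
\end{equation}

Vanishing on the summand $p_\pm$ is a single linear condition on $H_\pm$. So there is a nonzero $T\in H_+$ which vanishes on $p_+$ such that $\cF(T)$ vanishes on $p_-$. Take a singular value decomposition $T=\sum_is_i\eta_i\xi_i^*$. Here $s_i\geq0$, the $a_i$ are simple, and the isometries $\xi_i\colon a_i\to F_+X$ and $\eta_i\colon a_i\to XF_-$ give orthogonal decompositions of the complement of $p_+$. Thus $\sum_id(a_i)=Y_+$, and we may take $a_0=\jw{m-1}$. The support of $\cF(T)$ has trace at most $Y_-$. By \eqref{eq:HY} and the Cauchy-Schwarz inequality,
\[
\|T\|_2^2=\|\cF(T)\|_2^2\leq Y_-\|\cF(T)\|^2\leq\frac{Y_-}{D^2}\Big(\sum_is_id(a_i)\Big)^2\leq\frac{Y_+Y_-}{D^2}\|T\|_2^2.
\]
Therefore $Y_+Y_-\geq D^2$.

Suppose equality holds. Then the $s_i$ are all equal, say to $1$, and every singular value of $\cF(T)$ on the complement of $p_-$ equals $Y_+/D$. Let $\zeta\colon\jw{m-1}\to XF_+$ be an isometry. Then $\|\cF(T)\zeta\|=\sum_id(a_i)/D$, so \eqref{eq:HY} and the triangle inequality force
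\[
\|\cF(\eta_0\xi_0^*)\zeta\|=d(a_0)/D.
\]
The spaces $\Hom(F_+,\jw{m-1}X)$ and $\Hom(X\jw{m-1},F_-)$ are one dimensional, so $\tilde\xi_0$ is a multiple of the inclusion and $\tilde\eta_0$ is a multiple of the orthogonal projection. Hence, up to a phase,
\[
\cF(\eta_0\xi_0^*)=\frac{d(a_0)}{D}\,(\jw m\otimes1_X)(1_X\otimes\jw m).
\]
View $\zeta$ as an isometry into $X^{m+1}$, with range under $1_X\otimes\jw m$. We have shown that the scalar $\zeta^*(\jw m\otimes1_X)\zeta$ equals $1$, so the range of $\zeta$ also lies under $\jw m\otimes1_X$. Thus $\zeta$ is killed by the Jones projections $e_2,\dots,e_m$ and $e_1,\dots,e_{m-1}$. Since $m\geq2$, these are all of $e_1,\dots,e_m$, so $\jw{m-1}\leq\jw{m+1}$. This is impossible, as every summand of $\jw{m+1}$ has depth $m+1$.
\end{proof}

Theorem \ref{thm:AnyBranch} is the case $v_0=\star$ of the following.

\begin{thm}\label{thm:Geodesic}
Let $v_0,\dots,v_L$ be any geodesic in $\Gamma_\pm$, and suppose $v_k,\dots,v_{k+3}$ are bivalent, where $1\leq k\leq L-4$. Then $k+3\leq m$ or $L-k\leq m$.
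\end{thm}

\begin{proof}
Suppose $k+3>m$ and $L-k>m$, and put $s=d(v_{k+2})/d(v_{k+1})$. By \eqref{eq:Trace} at the bivalent vertices,
\[
\frac{d(v_{k+3})}{d(v_{k+2})}=\delta-\frac1s,\qquad
\frac{d(v_k)}{d(v_{k+1})}=\delta-s,\qquad
\frac{d(v_{k+4})}{d(v_{k+3})}=\phi(\phi(s)).
\]

\smallskip\noindent\underline{Case 1:} Suppose $m\geq2$. Apply Proposition \ref{prop:Ratio} to $v_{k+3}$ with $y=v_0$, and to $v_k$ with $y=v_L$. We get vertices $p$ and $p'$ at depth $m+1$ with
\[
0<\delta-\frac{d(p)}{[m+1]}\leq\frac1s\qquad\text{and}\qquad0<\delta-\frac{d(p')}{[m+1]}\leq s.
\]
Since $\sh(v_{k+3})\neq\sh(v_k)$, one of $p,p'$ is in $\Gamma_+$ and the other is in $\Gamma_-$. Multiplying the two inequalities contradicts Lemma \ref{lem:Uncertainty}.

\smallskip\noindent\underline{Case 2:} Suppose $m\leq1$. The vertex $v_{k+4}$ is at distance $2>m$ from $v_{k+2}$. The neighbors of $v_{k+2}$ are $v_{k+1}$ and $v_{k+3}$, and only the latter is adjacent to $v_{k+4}$. So $v_{k+4}$ has exactly one backward edge from $v_{k+2}$. By Proposition \ref{prop:Ratio} and \eqref{eq:Orbit},
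\[
\phi(\phi(s))\leq\delta-2/\delta=\phi(\phi(2/\delta)),
\]
and hence $s\leq2/\delta<1$. Reversing the geodesic gives $1/s<1$, a contradiction.
\end{proof}

\begin{remark}
If $m\leq3$, neither alternative in Theorem \ref{thm:Geodesic} can hold. In this case, no geodesic of $\Gamma_\pm$ has four consecutive bivalent vertices in its interior.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Applications}\label{sec:Applications}

\subsection{Infinite graphs with stable depths}

Both examples below come from standard constructions. We only need to read off their stable depths.

\begin{ex}\label{ex:PGL}
Let $G=H*_LK$, where $H=S_3$, $K=\bbZ/2\times\bbZ/2$, and $L=\bbZ/2$, so that $G\cong PGL_2(\bbZ)$. Its Bass-Serre tree has vertices of valence $3$ and $2$. Giving them weights $\sqrt3$ and $\sqrt2$ defines an eigenvector with eigenvalue $\sqrt6$, and hence a graph planar algebra \cite{Jon00}. Let $P_\bullet$ be the planar subalgebra of $G$-invariant elements. Since $G$ is transitive on edges, $P_{0,\pm}$ and $P_{1,\pm}$ are one dimensional, and $P_\bullet$ is a subfactor planar algebra of index $6$. (See \cite{AV} for this construction in general.)

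Let $z_0$ be the vertex fixed by $H$. Then $P_{k,+}$ is the algebra of $H$-equivariant, endpoint-preserving operators on the span of the walks of length $k$ from $z_0$. So the vertices of $\Gamma_+$ are pairs consisting of an $H$-orbit of vertices of the tree and an irreducible representation of its stabilizer. The edges are given by restriction of representations.

Let $z_0,z_1,z_2,z_3$ be a geodesic such that $K$ fixes $z_1$. Since $L$ is normal in $K$, it fixes $z_2$. The full stabilizer of $z_2$ acts as $S_3$ on the three edges there, so $L$ moves $z_3$. Thus the stabilizers of $z_0,z_1,z_2,z_3$ in $H$ are $H,L,L,1$, and each sphere of radius at most $3$ about $z_0$ is a single orbit. We get vertices $\star,\mathrm{std},\mathrm{sgn}$ over $z_0$, vertices $c_\pm$ over $z_1$, vertices $c'_\pm$ over $z_2$, and one vertex $z$ over $z_3$. The rest of $\Gamma_+$ is a copy of the part of the tree beyond $z_3$.
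\[
\begin{tikzpicture}[baseline=-.3cm,xscale=1.25,yscale=.8]
\draw (0,0)--(1,0)--(2,.7)--(3,.7)--(4,1.2);
\draw (1,0)--(2,-.7)--(3,-.7)--(4,-1.2);
\draw (3,.7)--(4,0)--(3,-.7);
\draw (4,-1.2)--(5,-.6)--(6,-.6)--(7,-.3);
\draw (6,-.6)--(7,-.9);
\draw (4,-1.2)--(5,-1.8)--(6,-1.8)--(7,-1.5);
\draw (6,-1.8)--(7,-2.1);
\foreach \x/\y in {0/0,1/0,2/.7,2/-.7,3/.7,3/-.7,4/1.2,4/0,4/-1.2,5/-.6,5/-1.8,6/-.6,6/-1.8,7/-.3,7/-.9,7/-1.5,7/-2.1}
  \node[circle,fill,inner sep=1.2pt] at (\x,\y) {};
\node[above] at (0,0) {\scriptsize$\star$};
\node[above] at (1,0) {\scriptsize$c_+$};
\node[above] at (2,.7) {\scriptsize$\mathrm{std}$};
\node[below] at (2,-.7) {\scriptsize$c'_+$};
\node[above] at (3,.7) {\scriptsize$c_-$};
\node[below] at (3,-.7) {\scriptsize$z$};
\node[right] at (4,1.2) {\scriptsize$\mathrm{sgn}$};
\node[right] at (4,0) {\scriptsize$c'_-$};
\node at (7.6,-.6) {$\cdots$};
\node at (7.6,-1.8) {$\cdots$};
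\end{tikzpicture}
\]
This graph is infinite, it has $m=1$, and it is stable at depth $2$ and at every odd depth $\geq5$. So the exception in Theorem \ref{thm:Arbitrary}(1) is necessary, even when $\ell-k=3$. By Theorems \ref{thm:Levels}(2) and \ref{thm:Myers}, the largest outflow at depth $5$ is exactly $\delta/2$. So the strict inequality in Theorem \ref{thm:Myers} cannot be relaxed.
\end{ex}

\begin{ex}\label{ex:Free}
Let $s\geq2$, and let $P_\bullet$ be the free product of the $A_4$ planar algebra and the planar algebra of $R\subset R\rtimes\bbZ/s$ \cite{BJa,BJb}. Then $X=ba$, where $a\bar a=\bigoplus_{i\in\bbZ/s}\theta^i$ and $\theta a=a$, and
\[
\bar bb=1\oplus\tau,\qquad b\bar b=1\oplus\tau',\qquad\tau'b=b\oplus b',\qquad\bar b'b=\tau.
\]
In a free product, the simple $1$-morphisms are the reduced words. Let $w$ range over the words which consist of $b$ or $b'$ followed by $\theta^{i_1}\tau\cdots\theta^{i_j}\tau$, where $j\geq0$ and all exponents are nonzero. The odd vertices of $\Gamma_+$ are the $wa$. The even vertices are $\star$, $\tau'$, and the $w\theta^i\bar b$ and $w\theta^i\bar b'$ with $i\neq0$. The edges are given by
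\[
\star X=ba,\qquad\tau'X=ba\oplus b'a,\qquad w\theta^i\bar b\,X=wa\oplus w\theta^i\tau a,\qquad w\theta^i\bar b'X=w\theta^i\tau a.
\]
Thus $\Gamma_+$ is an infinite tree with $m=1$, whose even vertices have valence at most $2$. Hence it is stable at every even depth. Since $\dim P_{2,\pm}=s+1$, the planar algebra is not exceptional when $s\geq3$. This shows that the parity condition in Theorem \ref{thm:Arbitrary} is necessary.

When $s=2$, we get the Fuss-Catalan planar algebra $A_3*A_4$, and $\Gamma_+$ is
\[
\begin{tikzpicture}[baseline=-.1cm,xscale=1.25,yscale=.8]
\draw (0,0)--(1,0)--(2,.5)--(7,.5);
\draw (1,0)--(2,-.5)--(7,-.5);
\draw (5,.5)--(6,1.1);
\draw (3,-.5)--(4,-1.1);
\draw (5,-.5)--(6,-1.1);
\foreach \x/\y in {0/0,1/0,5/.5,6/.5,7/.5,6/1.1,2/-.5,3/-.5,4/-.5,5/-.5,6/-.5,7/-.5,4/-1.1,6/-1.1}
  \node[circle,fill,inner sep=1.2pt] at (\x,\y) {};
\foreach \x in {2,3,4}
  \node[circle,draw,fill=white,inner sep=1.6pt] at (\x,.5) {};
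\node[above] at (0,0) {\scriptsize$\star$};
\node[above] at (2,.55) {\scriptsize$\tau'$};
\node[above] at (3,.55) {\scriptsize$b'a$};
\node[above] at (4,.55) {\scriptsize$b'\theta\bar b$};
\node at (7.6,.5) {$\cdots$};
\node at (7.6,-.5) {$\cdots$};
\end{tikzpicture}
\]
The three marked vertices are bivalent, and they lie on an infinite geodesic from $\star$. So four cannot be replaced by three in Theorem \ref{thm:AnyBranch}. They are also stable, so the outflow condition in Theorem \ref{thm:OneBranch} cannot be omitted.
\end{ex}

\subsection{Jellyfish and spokes}

Suppose $m\geq1$. A finite $\Gamma_+$ is a \emph{spoke graph} in the sense of \cite{BP} exactly when it is stable at all depths $>m$. It is shown in \cite[Section 4.1]{BP} that this is equivalent to $P_{m+1,+}$ being a set of $2$-strand jellyfish generators, and that it can be tested by following every branch for two steps. We now see that one branch is enough.

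\begin{cor}\label{cor:Spoke}
Suppose $m\geq1$, and let $p$ maximize $d(p)/N_p$ among the vertices of $\Gamma_+$ at depth $m+1$. The following are equivalent.
\begin{enumerate}
\item[(1)] The vertex $p$ is stable, and so is $p^+$ if it exists.
\item[(2)] $\Gamma_+$ is a finite spoke graph.
\item[(3)] $P_{m+1,+}$ is a set of $2$-strand jellyfish generators for $P_\bullet$.
\end{enumerate}
\end{cor}

\begin{proof}
By \eqref{eq:FirstLevel}, $p$ is leading, so (1) implies (2) by Theorem \ref{thm:OneBranch}(2). The converse is clear. The equivalence of (2) and (3) is the result of \cite{BP} just quoted.
\end{proof}

For example, suppose $\Gamma_+$ begins with a triple point, and the branch starting with the larger trace is stable for two depths. Then $\Gamma_+$ is a tree with just one triple point. As explained in \cite[Section 4.1]{BP}, the classification of subfactors below index $5$ then shows that $P_\bullet$ is the Haagerup or the extended Haagerup planar algebra. No assumption on the other branch is needed.

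\subsection{Self-dual branches}

Duality data can take the place of the traces in Theorem \ref{thm:OneBranch}, at the cost of a conclusion about one branch only.

\begin{prop}
Let $v$ be a vertex at even depth $k>m$ such that $v$ and $v^+$ are stable and $w=v^{++}$ exists. If $v$ and $w$ are both self-dual, then $v$ begins a tail of length at most $m$.
\end{prop}

\begin{proof}
We have $w\leq vX^2$, and taking duals gives $w\leq X^2v$. So $w\leq yv$ for a vertex $y$ with $|y|\leq2$. Then $\dist(y,w)\leq k$, and since $|w|=k+2$, we have $\dist(y,w)=k$. A neighbor of $w$ at depth $k+3$ is at distance at least $k+1$ from $y$. With $r=\Out(v)$, \eqref{eq:Stable} and Lemma \ref{lem:Comparison} now give
\[
\phi(\phi(r))=\Out(w)\leq\Out_y(w)\leq r.
\]
Since $r<q$ by \eqref{eq:BelowQ}, we must have $r\leq q^{-1}$. Apply Lemma \ref{lem:Tail}.
\end{proof}

In Example \ref{ex:Free} with $s=2$, the vertex $v=\tau'$ satisfies every hypothesis except that $w=b'\theta\bar b$ is not self-dual, and it does not begin a tail.

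%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
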